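\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\def\C{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\CP{\mathbb{CP}^1}
\def\SL{SL_2(\C)}
\def\PSL{PSL_2(\C)}
\def\D{\mathfrak{D}}
\def\tree{\mathfrak{T}}
\def\tri{\mathcal{T}}
\def\HH{\mathcal{H}}
\def\wM{\widetilde{M}}
\def\wK{\widetilde{K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}

\begin{document}
\title{Trivial actions and closed surfaces\\ at ideal points of deformation varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To each ideal point of the deformation variety of an ideally triangulated cusped 3--manifold, Tillmann associates a measured foliation and an action on an $\RR$--tree. He shows that the action is non-trivial if the foliation spins into a cusp. Here the ideal points with trivial action are determined completely: they are those given by nested horo-normal surfaces whose first member is porous. Horo-normal surfaces also bound the growth of characters from above and below. Finally, a closed essential surface in a hyperbolic knot complement is shown to be detected by a deformation variety, but not by the character variety.
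\end{abstract}

\section{Introduction}

Throughout, $M$ is a connected, orientable 3--manifold which is compactified by adding one or more tori, $\Gamma$ is its fundamental group, and $\tri$ is an ideal triangulation of $M$ with edge set $E.$ The solutions of the hyperbolic gluing equations form the deformation variety $\D(\tri),$ and its logarithmic limit set $\D_\infty(\tri)$ is the set of ideal points. Building on work of Thurston and Yoshida \cite{y}, Tillmann \cite{defo} assigns to each $\xi\in\D_\infty(\tri)$ an admissible solution $N=N(\xi)$ of the $Q$--matching equations and an action of $\Gamma$ on an $\RR$--tree $\tree_N.$ If $\xi$ is \emph{rational}, that is, has rational coordinate ratios, there also is a 2--sided spun-normal surface $S(\xi).$ An action is \emph{trivial} if it has a global fixed point.

Theorem 1.1 of \cite{defo} states that the action is non-trivial if the boundary functional $\nu_N$ is non-zero, and in particular if $S(\xi)$ is non-compact. The later criteria of Kabaya \cite{ka} and of Dunfield and Garoufalidis \cite{dg} also concern surfaces with boundary. For the closed case $\nu_N=0,$ two questions are raised in \cite{defo}. The first asks for a necessary and sufficient condition for non-triviality in terms of normal surfaces. The second, restated in \cite[\S3.6]{whl}, asks whether a closed essential surface can arise at an ideal point at which the characters stay bounded. This paper answers both.

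\subsection{A necessary and sufficient criterion for non-trivial actions}

Following Segerman \cite{se}, a closed normal surface is \emph{horo-normal} if it meets each edge in zero or two points. It is determined by the set $K\subseteq E$ of edges which it misses, and is denoted $S_K.$ It bounds a regular neighbourhood of the subcomplex $|K|$ which consists of the vertices and of all simplices whose edges lie in $K.$ Its quadrilateral coordinate is denoted $N_K.$ The set $K$ and the surface $S_K$ are \emph{porous} if the preimage of $M\setminus|K|$ in the universal cover $\wM$ is non-empty and connected.

Let $\HH$ be the set of all sums
\begin{equation}\label{eq:nested}
t_1N_{K_1}+\dots+t_rN_{K_r},\qquad t_j\ge0,\qquad K_1\supseteq\dots\supseteq K_r,
\end{equation}
and let $\HH_0\subseteq\HH$ be the set of those sums in which $K_1$ is porous. Each of these sets is a finite union of rational polyhedral cones and depends only on the combinatorics of $\tri.$

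\begin{thm}\label{thm:main}
Let $\xi\in\D_\infty(\tri)$ and $N=N(\xi).$ The action of $\Gamma$ on $\tree_N$ is trivial if and only if $N\in\HH_0.$

In particular, the action is non-trivial if $\xi$ is rational and some component of $S(\xi)$ meets some edge at least three times.
\end{thm}

Since $\nu$ vanishes on closed normal surfaces, and hence on $\HH,$ this contains the criterion of \cite{defo}. As there, if $M$ is irreducible, $\xi$ is rational and the action is non-trivial, then $S(\xi)$ reduces to an essential surface. With one cusp, the criterion can be read off from edge weights.

\begin{cor}\label{cor:one cusp}
Suppose that $M$ has one cusp, and that $N=N(\xi)$ is the quadrilateral coordinate of a closed normal surface, possibly with real weights. The action on $\tree_N$ is trivial if and only if the largest of the three edge weights on each face occurs at least twice, and the set of edges whose weight is not maximal in $E$ is porous.
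\end{cor}

The term porous is also Segerman's; a further condition on the cusps in his definition is omitted here. He uses these surfaces to describe representations which $\D(\tri)$ misses, and observes in \cite[\S2]{se} that a trivial action on a Bruhat--Tits tree produces a horo-normal surface. Theorem \ref{thm:knot} below shows that such an action can be trivial when the action on $\tree_N$ is not.

\subsection{Relationship with the character variety}

For $Z\in\D(\tri),$ define a vector $N(Z)$ as follows. In a tetrahedron with shape parameters $z,z',z'',$ its coordinates $x,x',x''$ are determined by
\begin{equation}\label{eq:NZ}
(\log|z|,\log|z'|,\log|z''|)=(x''-x',\;x-x'',\;x'-x),\qquad \min\{x,x',x''\}=0.
\end{equation}
The same rule, applied to $\xi$ in place of $\log|Z|,$ gives $N(\xi).$ Put $u(Z)=(1+\|\log|Z|\|_2^2)^{-1/2}.$ Then $Z_i\to\xi$ means that $u(Z_i)\log|Z_i|\to\xi,$ and in this case $u(Z_i)\to0$ and $u(Z_i)N(Z_i)\to N(\xi).$

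Let $\rho_Z\colon\Gamma\to\PSL$ be the holonomy representation, and fix generators $\gamma_1,\dots,\gamma_m$ of $\Gamma.$ The size of the character of $\rho_Z$ is measured by
\[
\ell(Z)=\log\max_{j,k}\{1,\ |\tr\rho_Z(\gamma_j)|,\ |\tr\rho_Z(\gamma_j\gamma_k)|\}.
\]

\begin{thm}\label{thm:growth}
There is a constant $C>0$ such that for all $Z\in\D(\tri),$
\[
C^{-1}\dist(N(Z),\HH)-C\ \le\ \ell(Z)\ \le\ C\dist(N(Z),\HH_0)+C.
\]
Consequently, if $Z_i\to\xi$ and $N=N(\xi),$ then:
\begin{enumerate}
\item If $N\notin\HH,$ then $\liminf u(Z_i)\ell(Z_i)>0,$ and so the characters diverge.
\item If $\limsup u(Z_i)\ell(Z_i)>0,$ then the action on $\tree_N$ is non-trivial.
\end{enumerate}
\end{thm}

For a sequence on an algebraic curve, the hypothesis in (2) just says that the characters are unbounded. In \cite[Theorem 1.2(1)]{defo} the conclusion of (2) is stated for all sequences with divergent characters, but Proposition \ref{pro:granny} shows that a condition on the rate is needed.

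The gap between $\HH$ and $\HH_0$ can be closed by a choice of triangulation. A triangulation is \emph{essential} if every edge in $\wM$ has two distinct ideal endpoints. If $M$ is hyperbolic, this is the case exactly when $\D(\tri)$ contains the complete structure.

\begin{thm}\label{thm:good}
Let $M$ be hyperbolic of finite volume. Every essential triangulation of $M$ can be changed by 0--2 moves into an essential triangulation $\tri$ for which both bounds in Theorem \ref{thm:growth} hold with $\HH_0,$ and for which the following are equivalent whenever $Z_i\to\xi\in\D_\infty(\tri)$:
\begin{enumerate}
\item The action on $\tree_{N(\xi)}$ is non-trivial.
\item $N(\xi)\notin\HH.$
\item $\liminf u(Z_i)\ell(Z_i)>0.$
\end{enumerate}
\end{thm}

Condition (2) involves nothing but linear equations and inequalities in normal coordinates. Retriangulating in order to achieve porosity is an idea from \cite{se}. The point here is that the edges stay essential, since otherwise $\D(\tri)$ would be empty.

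\subsection{Closed surfaces with convergent characters}

Suppose that $M$ has one cusp, and that a closed, connected surface $F$ splits it as $M=X\cup_FY,$ with the cusp in $Y.$ Choose a base point on $F$ and a path in $Y$ from there to the cusp. This determines a peripheral subgroup $\Gamma_c$ and the images $\Gamma_F,\Gamma_X,\Gamma_Y\le\Gamma$ of the fundamental groups of $F,X,Y.$ A \emph{framed representation} is a pair $(\rho,z),$ where $\rho\colon\Gamma\to\PSL$ and $z\in\CP$ is fixed by $\rho(\Gamma_c).$ It is \emph{pinched} if $z$ is fixed by all of $\rho(\Gamma_Y).$

\begin{thm}\label{thm:realise}
Let $\rho_0\colon\Gamma\to\PSL$ be such that $\rho_0(\Gamma_X)$ has no finite orbit in $\CP,$ and $\tr^2\rho_0(\gamma)\ne4$ for some $\gamma\in\Gamma_c.$ The following are equivalent:
\begin{enumerate}
\item For some ideal triangulation $\tri$ there are a rational $\xi\in\D_\infty(\tri)$ with $S(\xi)$ isotopic to $F,$ and a sequence $Z_i\to\xi$ whose characters converge to the character of $\rho_0.$
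\item For some $z_0,$ the pair $(\rho_0,z_0)$ is pinched, and is a limit of framed representations which are not pinched.
\end{enumerate}
\end{thm}

An explicit representation satisfying (2) settles the second question.

\begin{thm}\label{thm:knot}
The complement of the hyperbolic knot $10_{152}$ has an ideal triangulation $\tri$ and a rational point $\xi\in\D_\infty(\tri)$ with the following properties. The surface $S(\xi)$ is closed, essential and of genus two, and the action on $\tree_{N(\xi)}$ is non-trivial. Every sequence converging to $\xi$ has bounded characters, and no ideal point of a curve in the character variety detects $S(\xi).$
\end{thm}

Theorem \ref{thm:realise} uses an existence theorem of Kalelkar, Schleimer and Segerman \cite{kss}. The last sentence of Theorem \ref{thm:knot} uses a computer-assisted theorem of Casella, Katerba and Tillmann \cite{ckt}. Both are stated where they are needed.

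\subsection{Examples and sharpness}

A set $K$ is porous if and only if $M\setminus|K|$ is connected and its fundamental group maps onto $\Gamma.$ This is automatic if $|K|$ contains no face, and it is decidable in general by \cite{fw}. It is the one ingredient of Theorem \ref{thm:main} which is not linear algebra, and for arbitrary triangulations it cannot be avoided: Proposition \ref{pro:generation} encodes a generation problem for $\Gamma$ in the triviality of actions at ideal points. Similarly, for $N(\xi)\in\HH\setminus\HH_0$ no condition on $N(\xi)$ can decide in general whether the characters diverge, because both behaviours may occur at the same ideal point (Proposition \ref{pro:granny}).


\section{Horo-normal surfaces and height functions}

This section fixes notation and collects elementary facts. Distances between vectors are taken in the supremum norm.

\subsection{Developing maps}

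Let $V$ be the set of ideal vertices of the lifted triangulation of $\wM,$ and let $\Gamma_a$ be the stabiliser of $a\in V.$ Simplices are named by their vertices, although distinct edges may have the same endpoints. Functions on $E$ are regarded as invariant functions on the edges of $\wM.$

A point $Z\in\D(\tri)$ determines $\rho_Z$ and a $\rho_Z$--equivariant map $D_Z\colon V\to\CP,$ up to M\"obius transformations. The map is injective on the vertices of each tetrahedron, and the resulting cross ratios are the shape parameters. Conversely, the cross ratios of any equivariant map with this injectivity property form a point of $\D(\tri).$ See \cite[\S2]{defo} and \cite[\S2]{kss}. In particular, $\tri$ is essential if $\D(\tri)\neq\emptyset.$ It is assumed to be essential in Sections 2--5.

\subsection{Height functions}

Let $w$ be a real function on the six edges of a tetrahedron. For each quadrilateral type $q,$ let $s_q(w)$ be the sum of $w$ over the two edges disjoint from $q,$ and put
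\[
Q(w)_q=s_q(w)-\min_{q'}s_{q'}(w).
\]
The map $Q$ is Lipschitz and positively homogeneous, and is unchanged when a constant is added to $w.$ It is applied to functions on $E$ one tetrahedron at a time. If a closed normal surface with real weights has edge weights $x$ and quadrilateral coordinate $N,$ then $s_q(x)+2N_q$ is the same for the three types $q$ in a tetrahedron. Hence
\begin{equation}\label{eq:weights}
N=Q(-x/2).
\end{equation}

\begin{lem}\label{lem:unique}
Let $w,w'$ be real functions on the edges of $\wM$ with $Q(w)=Q(w')$ in every tetrahedron. There is a function $\beta\colon V\to\RR$ such that $w-w'$ has the value $\beta(a)+\beta(b)$ on every edge from $a$ to $b.$ If $w$ and $w'$ are invariant and $M$ has one cusp, then $w-w'$ is constant.
\end{lem}

\begin{proof}
The three sums $s_q(f)$ of $f=w-w'$ agree in each tetrahedron. Thus $\frac12(f(ab)+f(ac)-f(bc))$ has the same value for the three faces $abc$ of a tetrahedron at $a.$ Since the link of $a$ is connected, this value $\beta(a)$ depends only on $a.$ Clearly $f(ab)=\beta(a)+\beta(b),$ and $\beta$ is invariant if $f$ is.
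\end{proof}

A \emph{height function} is a function $w\colon E\to[0,\infty)$ whose minimum over the three sides of each face is attained at least twice. A set $K\subseteq E$ is \emph{saturated} if no face has exactly two of its three sides in $K.$ Thus $w$ is a height function exactly when all sets $\{w>t\}$ are saturated. A function on $E,$ or a subset of $E,$ is \emph{consistent} if it does not distinguish between edges of $\wM$ with the same endpoints.

\subsection{Saturated sets}\label{sec:saturated}

The edges of a saturated set $K$ define a partition of the four vertices of each tetrahedron. Unless there is just one part, the frontier of a regular neighbourhood of $|K|$ meets the tetrahedron in one normal disc for each part, and this disc is a quadrilateral exactly when the part has two elements. The frontier is therefore the horo-normal surface $S_K,$ and $N_K=Q(1_K)$ by \eqref{eq:weights}. Conversely, the set of edges missed by a closed normal surface is saturated.

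If one partition refines another, then a two-element part of the first and a two-element part of the second are equal or complementary. Hence the members of a chain $K_1\supseteq\dots\supseteq K_r$ of saturated sets use at most one quadrilateral type in each tetrahedron, and
\[
Q\Big(\sum t_j1_{K_j}\Big)=\sum t_jN_{K_j}\qquad(t_j\ge0).
\]
Using nested neighbourhoods, the surfaces $S_{K_j}$ can be made disjoint. It follows from the formula that $\HH$ is the set of all $Q(w)$ with $w$ a height function, and that $\HH_0$ is obtained by requiring $\{w>0\}$ to be contained in a porous set.

Let $\wK$ be the preimage of a saturated set $K.$ An edge of $\wM$ is \emph{free} if it is not in $\wK.$ Consider the equivalence relation on free edges which is generated by being sides of a common face. Its classes are called the \emph{classes of $K$}. The set $\wM\setminus|\wK|$ is the union of the open simplices which have a free edge, and the free edges of one simplex form a complete multipartite graph. So the classes correspond to the components of $\wM\setminus|\wK|,$ and $K$ is porous if and only if it has exactly one class.

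\subsection{Trees and the chordal metric}\label{sec:trees}

Let $o$ be a point of an $\RR$--tree, and for distinct ends $a,b$ let $w(ab)$ be the distance from $o$ to the line joining them. For three distinct ends, the minimum of $w$ is attained at least twice. Four distinct ends span a \emph{spine}: a possibly degenerate interval with two rays attached at each endpoint. The coordinate $Q(w)_q$ is the length of this interval if it separates the ends as $q$ does, and is zero otherwise. To see this, note that moving $o$ changes $w(ab)$ by a term $\beta(a)+\beta(b),$ and so $o$ may be placed on the interval.

Conversely, let $w$ be a symmetric function on pairs from a set, with values in $[0,\infty],$ such that $w(aa)=\infty$ and $w(ac)\ge\min\{w(ab),w(bc)\}.$ Take a ray $[0,\infty)$ for each element, and glue the rays of $a$ and $b$ along their initial segments of length $w(ab).$ The result is a rooted $\RR$--tree $T(w).$ If $w(ab)$ is finite, then $a$ and $b$ give distinct ends, and the line between them has distance $w(ab)$ from the root.

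The chordal metric on $\CP$ is $[p,p']=|\det(\hat p,\hat p')|\le1,$ where $\hat p,\hat p'\in\C^2$ are unit vectors representing $p,p'.$ For $g\in\SL$ with operator norm $\|g\|,$
\begin{equation}\label{eq:distort}
\|g\|^{-2}[p,p']\le[gp,gp']\le\|g\|^2[p,p'].
\end{equation}
Put $\omega_Z(ab)=-\log[D_Z(a),D_Z(b)]\in[0,\infty]$ for $a,b\in V.$ The triangle inequality gives
\begin{equation}\label{eq:ultra}
\omega_Z(ac)\ge\min\{\omega_Z(ab),\omega_Z(bc)\}-\log2.
\end{equation}
Let $q,q',q''$ be the quadrilateral types disjoint from the edges with parameters $z,z',z''$ respectively. The modulus of a cross ratio is the corresponding ratio of chordal distances, so $\log|z|=s_{q''}(\omega_Z)-s_{q'}(\omega_Z),$ and cyclically. Comparison with \eqref{eq:NZ} shows that in every tetrahedron of $\wM,$
\begin{equation}\label{eq:NQ}
N(Z)=Q(\omega_Z).
\end{equation}


\section{Action on the dual tree}

Recall the construction in \cite[\S5]{defo}. Each tetrahedron $\sigma$ of $\wM$ carries a measured foliation, whose leaf space is the spine $S(\sigma)$ with central interval of the type and length given by $N.$ The collapse $\sigma\to S(\sigma)$ takes edges onto lines and faces onto tripods, and across a face the two tripods are identified by the unique isometry which respects their ends. The infimum of the transverse measures of paths is a pseudo-metric on $\wM,$ and $\pi\colon\wM\to\tree_N$ is the associated metric quotient. It is an $\RR$--tree by \cite[Theorem 5.1]{defo}.

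\subsection{Spines embed}

The next lemma is the only place in this section where it matters that $N$ comes from an ideal point.

\begin{lem}\label{lem:embed}
Let $N=N(\xi)$ with $\xi\in\D_\infty(\tri).$ The induced map $S(\sigma)\to\tree_N$ is an isometric embedding for each $\sigma.$ Moreover, every function $w$ on $E$ with $Q(w)=N$ is consistent.
\end{lem}

\begin{proof}
Let $Z_i\to\xi,$ and normalise $D_{Z_i}$ to send the vertices of a fixed face to $0,1,\infty.$ Since $V$ is countable, one may pass to a subsequence such that $u(Z_i)\omega_{Z_i}$ converges pointwise to a function $\omega$ with values in $[0,\infty].$ By \eqref{eq:ultra}, $\omega(ac)\ge\min\{\omega(ab),\omega(bc)\}.$

The function $\omega$ is finite on the sides of the fixed face. Suppose that it is finite on the sides of the face $abc$ of a tetrahedron $abcd.$ Then at most one of $\omega(ad),\omega(bd),\omega(cd)$ is infinite. If one were, then exactly one of the three sums $s_q(\omega)$ would be infinite. This is impossible, because $Q(u(Z_i)\omega_{Z_i})\to N$ by \eqref{eq:NQ}. By induction, $\omega$ is finite on all edges, and $Q(\omega)=N$ in every tetrahedron. As $\omega$ depends only on endpoints, the second statement follows from Lemma \ref{lem:unique}.

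The four ends of $T(\omega)$ given by the vertices of $\sigma$ span a copy of $S(\sigma).$ The resulting maps $\sigma\to S(\sigma)\subseteq T(\omega)$ agree on common faces, and define a map $\wM\to T(\omega).$ The length of the image of a path is at most its transverse measure, so this map induces a 1--Lipschitz map $\tree_N\to T(\omega).$ The composition of the 1--Lipschitz maps $S(\sigma)\to\tree_N\to T(\omega)$ is isometric, and hence so is the first of them.
\end{proof}

\subsection{Fixed points}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\Gamma$ fixes $o\in\tree_N,$ and put $w(e)=d(o,\pi(e))$ for each edge $e$ of $\wM.$ This function is invariant. By Lemma \ref{lem:embed} and Section \ref{sec:trees}, it is a height function with $Q(w)=N.$ The image of a simplex under $\pi$ is the union of the images of its edges. As $\pi$ is onto, $w$ vanishes somewhere, and as $N\neq0,$ it does not vanish everywhere.

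Let $K=\{w>0\},$ and let $\varepsilon$ be the least positive value of $w.$ Every point of $\pi(|\wK|\cap\wM)$ has distance at least $\varepsilon$ from $o.$ Any two free edges contain points which map to $o.$ These points are joined by a path of measure less than $\varepsilon,$ and such a path misses $|\wK|.$ Hence $K$ is porous and $N\in\HH_0.$

Conversely, suppose that $N=Q(w),$ where $w$ is a height function and $\{w>0\}$ lies in a porous set $K.$ Let $\sigma$ be a tetrahedron with a free edge. Since $w$ vanishes on that edge, the tree $T(w|_\sigma)$ is spanned by its four ends, and so it is canonically isometric to $S(\sigma).$ Let $o_\sigma\in S(\sigma)$ be its root. If a face of $\sigma$ has a free side, then $o_\sigma$ lies on the tripod of this face. A point of a tripod is determined by its distances from the three lines, and for $o_\sigma$ these are the values of $w$ on the three sides. So the roots of the two tetrahedra at this face have the same image in $\tree_N.$

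All tetrahedra around a free edge therefore give the same point of $\tree_N,$ and so do all tetrahedra around the edges of one class. There is only one class, and the construction is equivariant, so this point is fixed by $\Gamma.$

Finally, let $\xi$ be rational and $N\in\HH.$ Some positive multiple of the coordinate of $S(\xi)$ is then a sum \eqref{eq:nested} with integer coefficients. A spun-normal surface without vertex linking components is determined by its quadrilateral coordinate \cite[Theorem 2.4]{part1}. Since $S(\xi)$ is 2--sided, each of its components is therefore normally isotopic to a component of some $S_{K_j},$ and meets each edge at most twice.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:one cusp}]
Let $x$ be the edge weights and $w'=(\max x-x)/2.$ Then $Q(w')=N$ by \eqref{eq:weights}. The stated conditions say that $w'$ is a height function and that $\{w'>0\}$ is porous, so they imply $N\in\HH_0.$ If the action is trivial, the above proof gives a height function $w$ with $Q(w)=N,$ $\min w=0$ and $\{w>0\}$ porous. Lemma \ref{lem:unique} shows that $w=w'.$
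\end{proof}


\section{Growth of characters}

Theorem \ref{thm:growth} is proved in this section. The letter $C$ denotes constants which are independent of $Z.$ Statements (1) and (2) follow from the two bounds on multiplying by $u(Z_i),$ since $\HH$ and $\HH_0$ are closed cones and Theorem \ref{thm:main} applies.

\subsection{The lower bound}\label{sec:lower}

The following lemma is known; the compactness argument is that of Bochi \cite{bo}.

\begin{lem}\label{lem:bochi}
Each $\rho_Z$ can be conjugated so that $\|\rho_Z(\gamma_j)\|\le Ce^{\ell(Z)}$ for all $j.$
\end{lem}

\begin{proof}
For an $m$--tuple $A$ of complex $2\times2$ matrices, let
\[
f(A)=\inf_{g\in\SL}\max_j\|gA_jg^{-1}\|,\qquad \tau(A)=\max_{j,k}\{|\tr A_j|,|\tr A_jA_k|^{1/2}\}.
\]
It suffices to show that $f\le C\tau.$ Both functions are homogeneous of degree one and invariant under conjugation. If the inequality fails, there is therefore a sequence of tuples with $\max_j\|A_j\|=1,$ $f\ge\frac12$ and $\tau\to0.$ A limit $A$ has $\tau(A)=0,$ and $f(A)\ge\frac12$ since $f$ is upper semicontinuous. But $\tau(A)=0$ forces all $A_j$ to be multiples of one nilpotent matrix, which gives $f(A)=0.$
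\end{proof}

Conjugate $\rho_Z$ as in the lemma. Fix a lift $\tilde e$ of each $e\in E,$ in such a way that edges which have lifts with the same endpoints are given such lifts. Then $w_0(e)=\omega_Z(\tilde e)$ is consistent. Also fix a lift of each tetrahedron. The edges of these tetrahedra are translates of the $\tilde e$ by finitely many elements of $\Gamma.$ So by \eqref{eq:distort}, $|\omega_Z-w_0|\le\eta$ on these edges, where $\eta=C(1+\ell(Z))\ge1.$ By \eqref{eq:ultra}, the two smallest values of $w_0$ on any face differ by at most $3\eta.$

Cut the set of values of $w_0$ into clusters at all gaps longer than $3\eta,$ and replace each value by the least one in its cluster. This gives a consistent height function $w$ with $|w-w_0|\le3\eta|E|.$ By \eqref{eq:NQ},
\begin{equation}\label{eq:lower}
\|N(Z)-Q(w)\|\le C(1+\ell(Z)),
\end{equation}
and the lower bound follows. \qed

\subsection{The upper bound}

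Choose a height function $w$ and a porous set $K\supseteq\{w>0\}$ such that $\delta=\|N(Z)-Q(w)\|$ equals $\dist(N(Z),\HH_0).$ A \emph{flag} $(ab,c)$ consists of a free edge $ab$ and a face $abc$ containing it. Identify vertices with their images under $D_Z.$ On the geodesic $ab$ in $\mathbb H^3,$ start at the foot of the perpendicular from $c$ and move the signed distance $w(bc)-w(ac)$ towards $a.$ The resulting point $x(ab,c)$ does not depend on the order of $a$ and $b,$ and it depends equivariantly on the flag. There are two ways to pass to a neighbouring flag.

First, let $abcd$ be a tetrahedron with $ab$ free. In the upper half-space model with $a=\infty$ and $b=0,$ the logarithm of the height of $x(ab,c)$ is $\log|c|+w(bc)-w(ac).$ Let $q$ and $q'$ be the quadrilateral types disjoint from $ac$ and $ad$ respectively. Since $\log|c/d|=N(Z)_q-N(Z)_{q'},$
\[
d\big(x(ab,c),x(ab,d)\big)=\big|N(Z)_q-N(Z)_{q'}-Q(w)_q+Q(w)_{q'}\big|\le2\delta.
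\]
Second, let $abc$ be a face with $ab$ and $ac$ free. With $(a,b,c)=(\infty,0,1),$ the points $x(ab,c)$ and $x(ac,b)$ lie above $0$ and $1$ at height $e^{w(bc)}\ge1.$ Their distance is at most $1.$

As $K$ has one class, any flag is joined to its translate by $\gamma\in\Gamma$ through finitely many such steps. For a fixed flag, their number depends only on $K$ and $\gamma,$ and there are only finitely many $K.$ So each of $\rho_Z(\gamma_j)$ and $\rho_Z(\gamma_j\gamma_k)$ moves a point by at most $C(1+\delta).$ An isometry which moves a point by $r$ has $|\tr|\le2e^{r/2},$ and hence $\ell(Z)\le C(1+\delta).$ \qed


\section{Triangulations with a linear criterion}

In this section $M$ is hyperbolic of finite volume. The only consequence used is that $\Gamma_a\cong\Z^2$ acts freely on $V\setminus\{a\}.$ Let $\Sigma$ be the 2--complex dual to the triangulation, and $\widetilde\Sigma$ its preimage in $\wM.$ The complementary regions of $\widetilde\Sigma$ are named by the vertices they contain.

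\subsection{Finger moves}

Let $s$ be an arc properly embedded in a 2--cell of $\Sigma,$ with distinct endpoints in the interiors of 1--cells. Suppose that a lift of $s$ lies between the regions $a$ and $b,$ and that the third regions at its endpoints are $x$ and $y.$ The \emph{0--2 move} along $s$ equivariantly pushes a thin finger of $x$ along the lift, between $a$ and $b,$ until it touches $y$ in a bigon. Dually, one inserts two tetrahedra with vertices $a,b,x,y$ which share the faces $axy$ and $bxy.$ The edge $xy$ is new, so the triangulation stays essential if $x\ne y.$ The translates of $ab$ are each split into two \emph{descendants}, and every other edge persists as its own descendant. For each old face there is a new face whose sides are descendants of its sides.

\begin{lem}\label{lem:monotone}
Let $K'$ be a consistent saturated set after a 0--2 move, and let $K$ be the set of old edges whose descendants lie in $K'.$ Then $K$ is consistent and saturated, and passing to descendants maps the classes of $K$ onto the classes of $K'.$
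\end{lem}

\begin{proof}
The first statement holds since faces persist. The two descendants of $ab$ each span a face with the same two edges $ax$ and $bx.$ If $ab$ is free, then so is one of these, and so both descendants are in one class. Since faces persist, the map on classes is well defined. If $xy$ is free, then so is $ax$ or $ay,$ and so the map is onto.
\end{proof}

The fingers in the next proof are similar to the snakes of \cite{kss}.

\begin{lem}\label{lem:finger}
Let $e=ax$ and $e'=ax'$ be edges in $\wM$ with $x\neq x'.$ After a sequence of 0--2 moves through essential triangulations, a descendant of $e$ and a descendant of $e'$ are sides of a common face.
\end{lem}

\begin{proof}
Assume that $e$ and $e'$ are not yet sides of a common face. Every tetrahedron has four distinct vertices. So the frontier $\Pi_a$ of the region $a$ is an embedded plane, tiled by the 2--cells dual to the edges at $a,$ and the tiles which $a$ shares with $x$ are pairwise disjoint closed discs. Choose an embedded arc $\alpha\subset\Pi_a$ which starts on a side of the tile of $e,$ is otherwise disjoint from these discs, and ends on a side of the tile of $e',$ arriving from outside that tile. The 1--cells cut $\alpha$ into \emph{segments}. By general position, distinct translates of $\alpha$ meet only in transverse double points in the interiors of 2--cells. Call a crossing of $g\alpha$ and $g'\alpha$ \emph{bad} if $gx=g'x.$

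Bad crossings can be removed as follows. Suppose that a segment $s$ of $\alpha$ contains one, and that the last one on $s$ is a crossing with $g\alpha.$ Since $g\neq1$ fixes $x,$ it does not fix $a,$ and so $s$ lies between the regions $a$ and $ga.$ The third region $y$ at the end of $s$ is different from $x.$ Reroute $g\alpha$ so that, instead of crossing $s,$ it runs beside $s$ to its end, passes around the endpoint in the 2--cell between $ga$ and $y,$ and returns on the other side of $s.$ It stays in $\Pi_{ga}$ and still avoids the region $gx=x.$ The detour misses $\alpha,$ which either ends or continues between $a$ and $y.$ The only new crossings are with translates which cross $s$ after its last bad crossing, and these crossings are not bad. Doing this equivariantly reduces the number of orbits of bad crossings. So assume that there are none.

Now perform the 0--2 move along the first segment $s.$ It joins $x$ to a region $y\ne x,$ and extends the tile of $e$ along $s$ up to the next tile. If $s$ is the only segment, the proof is complete. Otherwise delete $s$ from $\alpha.$ Wherever the remaining arc crossed a translate $gs,$ let it pass over the new finger within $\Pi_a.$ It then runs through a tile shared with $gx,$ and $gx\ne x$ because the crossing was not bad. The new arc has the same properties as $\alpha,$ with respect to descendants of $e$ and $e',$ and there are no new crossings. Either the number of orbits of crossings has dropped, or $s$ contained no crossing and the number of segments has dropped. So the process terminates.
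\end{proof}

\subsection{Making all sets porous}

\begin{pro}\label{pro:porous}
Every essential triangulation $\tri_0$ of $M$ can be changed by 0--2 moves into an essential triangulation in which every consistent saturated set $K\ne E$ is porous.
\end{pro}

\begin{proof}
Given $\tri_j,$ choose finitely many pairs of lifted edges, each pair having exactly one common endpoint, whose translates include the following for every vertex $a$ and every edge $e$ at $a$:
\begin{enumerate}
\item[(a)] the pairs $(e,ge),$ for $g$ in a basis of $\Gamma_a$;
\item[(b)] for each $\Gamma_a$--orbit of edges at $a,$ a pair $(e,e')$ with $e'$ in that orbit.
\end{enumerate}
This is possible because $\Gamma_a$ acts freely on $V\setminus\{a\}.$ Apply Lemma \ref{lem:finger} to descendants of each pair in turn. Since faces persist, each pair has descendants on a common face of the resulting triangulation $\tri_{j+1}.$

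Let $k$ be the number of cusps, and let $K\ne E$ be consistent and saturated in $\tri_{k+1}.$ Lemma \ref{lem:monotone} gives corresponding sets at all earlier stages, and shows that $\tri_0$ has a free edge. The following holds for $j\le k.$

\smallskip
$(*)$ \emph{If $\tri_j$ has a free edge at $a,$ and $ay$ is any edge of $\tri_j,$ then some class in $\tri_{j+1}$ contains an edge at $a$ and an edge at $y.$}
\smallskip

This is clear if $ay$ is free. Otherwise (b) gives a face $aby$ in which $ab$ is free and $ay$ is not, so that $by$ is free.

The set of endpoints of free edges is invariant, and by $(*)$ it gains an orbit at each stage until it equals $V.$ So it equals $V$ in $\tri_{k-1}.$ By (a) and (b), all free edges of $\tri_k$ at a vertex $a$ give a single class $U_a$ in $\tri_{k+1}.$ By $(*),$ $U_a=U_y$ for every edge $ay$ of $\tri_{k-1}.$ So all $U_a$ coincide, and by Lemma \ref{lem:monotone} there is no other class.
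\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:good}]
Use the triangulation of Proposition \ref{pro:porous}. If $w$ is a consistent height function, then $Q(w)=Q(w-\min w)\in\HH_0.$ So \eqref{eq:lower} gives the lower bound with $\HH_0,$ and (3) is equivalent to $N(\xi)\notin\HH_0.$ By Theorem \ref{thm:main}, so is (1). By the second statement of Lemma \ref{lem:embed}, so is (2).
\end{proof}


\section{Realising closed surfaces}

In this section, $M=X\cup_FY$ has one cusp, and $c\in V$ is the vertex with stabiliser $\Gamma_c$ determined by the chosen path. A framed representation $(\rho,z)$ gives the equivariant map $D(\gamma c)=\rho(\gamma)z.$ Where convenient, the cusp is truncated by a torus $T.$

\subsection{Adapted triangulations}

\begin{thm}[Kalelkar, Schleimer and Segerman \cite{kss}]\label{thm:kss}
Let $W$ be a compact, connected 3--manifold with boundary. Let $L$ be an equivariant map from the set of boundary components of its universal cover to a $\pi_1(W)$--set of labels. If $L$ has infinite image, then $W$ has an ideal triangulation in which the two ends of every lifted edge have different labels.
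\end{thm}

Ideal triangulations are dual to \emph{special spines} \cite[\S1.1]{ma}. These are the 2--complexes which are locally modelled on the dual 2--skeleton of a tetrahedron, whose strata are open cells, and whose complement is a collar of the boundary.

\begin{pro}\label{pro:adapted}
Let $L_X$ be a $\Gamma_X$--equivariant map on $\Gamma_X/\Gamma_F,$ and let $L_Y$ be a $\Gamma_Y$--equivariant map on $\Gamma_Y/\Gamma_c,$ both with infinite image. There are an ideal triangulation $\tri$ of $M$ and a saturated set $\emptyset\neq K\ne E$ such that $S_K$ is isotopic to $F$ and the following holds. Each tetrahedron has a lift with vertices $g_jh_jc,$ where $g_j\in\Gamma_X,$ $h_j\in\Gamma_Y$ and $0\le j\le3,$ such that:
\begin{enumerate}
\item If the edge $jk$ is not in $K,$ then $L_X(g_j)\ne L_X(g_k).$
\item If the edge $jk$ is in $K,$ then $g_j=g_k$ and $L_Y(h_j)\ne L_Y(h_k).$
\end{enumerate}
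\end{pro}

\begin{proof}
Pull the labels back to the universal covers of $X$ and $Y.$ In the case of $Y,$ give all boundary components over $F$ one additional label, which is fixed by the group. Theorem \ref{thm:kss} gives triangulations of $X$ and $Y.$ Let $A$ and $B$ be the dual spines.

No tetrahedron in $Y$ has two vertices at $F.$ So the closed 2--cells of $B$ dual to the edges ending at $F$ form an embedded surface parallel to $F,$ which will be identified with $F.$ Thus $B=F\cup R,$ where $R$ is the union of the other closed 2--cells. The graph $G=R\cap F$ is dual to the triangulation of the vertex link. It is therefore trivalent and connected, and it cuts $F$ into discs.

The manifold $X$ is the mapping cylinder of the collapse $p\colon F\to A.$ Let $G_A\subset F$ be the preimage of the singular graph of $A.$ Isotope $G,$ carrying $R$ along, so that it meets $G_A$ and $p|_G$ is in general position. Let $\Sigma$ be the union of $A,$ the mapping cylinder of $p|_G,$ and $R.$

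The complex $\Sigma$ is a special spine of $M.$ Indeed, it has the right local structure: its vertices are those of $A,$ those of $B$ not on $F,$ the images of the vertices of $G$ and of the points of $G\cap G_A,$ and the double points of $p|_G.$ Its 1--strata are intervals. The 2--strata outside $A$ are the 2--cells of $R$ extended by strips, and so they are discs. Since $G$ is connected and meets $G_A,$ each component of the part of $p(G)$ in an open 2--cell of $A$ reaches the boundary of that cell. So the 2--strata in $A$ are discs as well. Lastly, $M$ cut along $\Sigma$ is obtained from $Y$ cut along $B,$ which is a collar of $T,$ by attaching a ball along each disc of $F\setminus G.$ It is again a collar.

Let $\tri$ be dual to $\Sigma,$ and let $K$ be the set of edges dual to the 2--strata outside $A.$ Along a 1--stratum, the number of sheets in $A$ is $0,$ $2$ or $3,$ so $K$ is saturated. The complex $A$ is the union of the cells dual to the simplices not in $|K|.$ Hence $S_K$ bounds a regular neighbourhood of $A.$ So does $F,$ and the two surfaces are isotopic.

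Let $\widetilde F,\widetilde X,\widetilde Y$ be the components of the preimages in $\wM$ which contain the base point. A vertex of $\Sigma$ outside $A$ has a lift in $\widetilde Y,$ and (2) holds there with all $g_j=1.$ A vertex in $A$ has a lift in $\widetilde X.$ Each of the four regions at this lift lies locally in the collar of a boundary component $g_j\widetilde F$ of $\widetilde X,$ and belongs to a cusp $g_jh_jc$ of $g_j\widetilde Y.$ Here the $g_j$ are taken from a fixed set of coset representatives. If two of the regions are separated by a sheet over $A,$ then (1) holds by the choice of $A.$ Otherwise they lie in the same collar and are separated by the extension of a 2--cell over $R,$ and (2) holds by the choice of $B.$
\end{proof}

\begin{lem}\label{lem:degenerate}
Let $\tri,$ $K$ and the finitely many elements $g_j,h_j$ be as in Proposition \ref{pro:adapted}. Let $(\rho_t,0)$ be framed representations for small $t\in\C\setminus\{0\},$ and let $m\ge1.$ Suppose that in each tetrahedron, as $t\to0,$
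\[
\rho_t(g_j)\to G_j\in\PSL,\qquad t^{-m}\rho_t(h_j)(0)\to y_j\in\C,
\]
where $G_j(0)\ne G_k(0)$ for the edges $jk$ not in $K,$ and $y_j\ne y_k$ for those in $K.$ Then for small $t$ the cross ratios give a point $Z_t\in\D(\tri),$ and $Z_t$ converges to the ideal point $\xi$ for which $N(\xi)$ is a positive multiple of $N_K.$ Moreover, $S(\xi)=S_K.$
\end{lem}

\begin{proof}
In the chosen lifts, the chordal distance between the images of the ends of an edge is comparable to $|t|^m$ if the edge is in $K,$ and to $1$ otherwise. So $Z_t$ is defined, and \eqref{eq:NQ} gives
\[
N(Z_t)=m\log(1/|t|)\,N_K+O(1).
\]
Since $1_K$ is not constant, $N_K\ne0$ by Lemma \ref{lem:unique}. This proves convergence. The surface $S_K$ is connected, 2--sided and not vertex linking, and so it is $S(\xi).$
\end{proof}

\subsection{Proof of Theorem \ref{thm:realise}}

The following observation is used here and in Section \ref{sec:examples}.

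\smallskip
$(\dagger)$ \emph{If a group of affine maps of $\C$ contains $z\mapsto\lambda z$ with $\lambda\ne1,$ and an element which moves $0,$ then the orbit of $0$ is infinite.}
\smallskip

Indeed, the commutator of the two elements is a non-trivial translation.

Assume (2). The framed representations form an algebraic variety, in which the pinched ones are Zariski closed. So there is a holomorphic arc $(\rho_t,z_t)$ through $(\rho_0,z_0)$ which is not pinched for small $t\ne0.$ Conjugate it so that $z_t=0.$ For $h\in\Gamma_Y$ the function $\rho_t(h)(0)$ vanishes at $t=0,$ and for some $h$ it does not vanish identically. Let $m$ be the least order of vanishing. Then the upper right entry of $\rho_t(h)$ is $O(t^m),$ and so the maps $z\mapsto t^{-m}\rho_t(h)(t^mz)$ converge to affine maps $\theta(h).$ The linear part of $\theta(h)$ is the derivative of $\rho_0(h)$ at $0.$

The group $\theta(\Gamma_c)$ fixes $0,$ and it is non-trivial by the hypothesis on traces. By the choice of $m,$ the group $\theta(\Gamma_Y)$ does not fix $0.$ So $L_Y(h)=\theta(h)(0)$ has infinite image by $(\dagger).$ The map $L_X(g)=\rho_0(g)(0)$ is well defined on $\Gamma_X/\Gamma_F$ because $\Gamma_F\le\Gamma_Y,$ and it has infinite image by hypothesis. Proposition \ref{pro:adapted} and Lemma \ref{lem:degenerate} now give (1).

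Assume (1). By Lemma \ref{lem:bochi}, after conjugating and passing to a subsequence, the framed representations $(\rho_{Z_i},D_{Z_i}(c))$ converge. Since $\rho_0$ is irreducible, it is determined by its character, and the limit may be taken to be $(\rho_0,z_0).$ The limit $D_0$ of the maps $D_{Z_i}$ is not constant.

Let $m_i$ be the maximum of $\omega_{Z_i}$ over fixed lifts of the edges. By \eqref{eq:distort}, the values of $\omega_{Z_i}$ on two given lifts of one edge differ by a bounded amount. So $m_i\to\infty$ by \eqref{eq:NQ}, and by \eqref{eq:ultra} a subsequence of $\omega_{Z_i}/m_i$ converges on edges to a height function $w$ with maximum $1.$ Its minimum is $0,$ because $D_0$ separates the ends of some edge. Hence $Q(w)\ne0$ by Lemma \ref{lem:unique}, and $Q(w)$ is a positive multiple of $N(\xi).$

Let $x$ be the edge weights of $S(\xi).$ They are even, since $F$ separates and there is one cusp. By \eqref{eq:weights} and Lemma \ref{lem:unique}, the integer valued function $w'=(\max x-x)/2$ is a positive multiple of $w.$ So $S(\xi)$ has the same quadrilateral coordinate as the disjoint union of the surfaces $S_{\{w'\ge j\}},$ $1\le j\le\max w'.$ Each of these is non-empty. Each misses an edge, and so has no vertex linking component. Since $S(\xi)$ is connected, it follows that $\max w'=1$ and $S(\xi)=S_K,$ where $K=\{w>0\}.$

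Thus $Y$ is isotopic to a regular neighbourhood of $|K|,$ and $\Gamma_Yc$ is the vertex set of a component of $|\wK|.$ The map $D_0$ identifies the ends of each edge in $\wK,$ whereas $D_{Z_i}$ does not. So $(\rho_0,z_0)$ is pinched, and the framed representations converging to it are not. \qed


\section{The granny knot and the knot $10_{152}$}\label{sec:examples}

\subsection{Two behaviours at one ideal point}

\begin{pro}\label{pro:granny}
Let $M$ be the complement of the granny knot.
\begin{enumerate}
\item For some triangulation, there is an ideal point which is approached along one curve with constant character, and along another curve with unbounded characters.
\item For some triangulation, there is an ideal point with trivial action which is approached by a sequence with divergent characters.
\end{enumerate}
\end{pro}

\begin{proof}
Write $\Gamma=\langle\mu,a,b\mid\mu a\mu=a\mu a,\ \mu b\mu=b\mu b\rangle,$ with $\mu\in\Gamma_c.$ Let $F$ be the swallow-follow torus which bounds the exterior $X$ of the first summand. Then $\Gamma_X=\langle\mu,a\rangle$ and $\Gamma_Y=\langle\mu,\lambda,b\rangle,$ where $\lambda\in\Gamma_X$ commutes with $\mu.$ For $t\ne0$ and $\tau$ near $\tau_0=e^{i\pi/3},$ put
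\[
f(\tau)=\tau(1-\tau+\tau^2),\qquad
J(\tau,t)=\frac1{1-\tau}\begin{pmatrix}1&t\\-f(\tau)/t&-\tau^2\end{pmatrix}.
\]
The matrices $J(\tau,t)$ and $\diag(\tau,1)$ have trace $1+\tau$ and determinant $\tau,$ and their product has trace $\tau.$ By the Cayley--Hamilton theorem, they satisfy the braid relation. So
\[
\mu\mapsto\diag(\tau,1),\qquad a\mapsto J(\tau,1),\qquad b\mapsto J(\tau,t)
\]
defines a representation $\rho_{\tau,t}$ into $PGL_2(\C)=\PSL.$ Elements commuting with $\mu$ have diagonal images. Hence $(\rho_{\tau,t},0)$ is framed, and
\begin{equation}\label{eq:scale}
\rho_{\tau,t}(h)(0)=t\,\rho_{\tau,1}(h)(0)\qquad(h\in\Gamma_Y).
\end{equation}
The restriction to $\Gamma_X$ does not depend on $t,$ and
\begin{equation}\label{eq:trace}
\tr\rho_{\tau,t}(ab)=\pm\frac{1+\tau^4-f(\tau)(t+t^{-1})}{\tau(1-\tau)^2}.
\end{equation}

(1) Since $f(\tau_0)=0,$ the representation $\rho_{\tau_0,1}$ is affine. Let $L_X$ and $L_Y$ be the restrictions of $\gamma\mapsto\rho_{\tau_0,1}(\gamma)(0).$ They have infinite image by $(\dagger),$ so Proposition \ref{pro:adapted} applies. By \eqref{eq:scale}, the hypotheses of Lemma \ref{lem:degenerate} hold for the family $\rho_{\tau_0,t}$ with $m=1.$ They amount to finitely many open conditions on $\rho_{\tau,1},$ and so they also hold for each fixed $\tau$ close to $\tau_0.$ All these curves approach the same ideal point. For $\tau=\tau_0$ the character is constant, and for $\tau\ne\tau_0$ the trace \eqref{eq:trace} has a pole at $t=0.$

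(2) Enlarge $X$ by a 1--handle along an arc in $Y$ which represents $b.$ Now $\Gamma_X=\Gamma,$ and $\Gamma_Y$ is unchanged. For $s\in\C,$ define $\tau(t)$ by $f(\tau(t))=st$ and $\tau(0)=\tau_0.$ As $t\to0,$ the representations $\rho_{\tau(t),t}$ converge to a representation $\rho^s,$ which depends polynomially on $s$ and under which $\Gamma_Y$ fixes $0.$ Apply Proposition \ref{pro:adapted} with $L_X(g)=\rho^0(g)(0)$ and with $L_Y$ as before.

By \eqref{eq:scale}, the limits $y_j$ in Lemma \ref{lem:degenerate} do not depend on $s.$ The conditions on the $G_j$ hold for $s=0,$ and hence for all but finitely many $s.$ For these $s$ the families approach the same ideal point $\xi.$ The set $K$ is porous because $\Gamma_X=\Gamma,$ and so the action at $\xi$ is trivial. The limit of \eqref{eq:trace} is a non-constant affine function of $s.$ Taking $s_i\to\infty$ and then $t_i$ sufficiently small gives the required sequence.
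\end{proof}

\subsection{A closed essential surface}

From now on, $M$ is the complement of $10_{152},$ the closure of the braid $\sigma_1^3\sigma_2^2\sigma_1^2\sigma_2^3.$ Let $l_0,l_1$ be the meridians of the left strand between the twist regions, $m_0,\dots,m_3$ those of the middle strand, and $r_0,r_1$ those of the right strand. With $\sigma(a,b)=(aba^{-1},a),$ the four twist regions give
\[
(l_1,m_1)=\sigma^3(l_0,m_0),\quad(m_2,r_1)=\sigma^2(m_1,r_0),\quad(l_0,m_3)=\sigma^2(l_1,m_2),\quad(m_0,r_0)=\sigma^3(m_3,r_1).
\]
Equivalently, the relations of $\Gamma$ are
\begin{align}
l_0m_0&=l_1m_1,& m_1l_0m_0&=l_0m_0l_0,& l_1m_2&=l_0m_3=m_3l_1,\label{eq:left}\\
m_3r_1&=m_0r_0,& r_0m_3r_1&=m_3r_1m_3,& m_1r_0&=m_2r_1=r_1m_1.\label{eq:right}
\end{align}
A sphere through the four middle arcs splits the knot exterior into two tangle exteriors $W_L$ and $W_R,$ whose groups have the relations \eqref{eq:left} and \eqref{eq:right} respectively. The base point is taken on this sphere. The two tangles are homeomorphic. Each has a \emph{short} string, which only passes through the twist region with two crossings. Its meridian is $m_3$ on the left and $m_1$ on the right.

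\begin{lem}\label{lem:discs}
The boundary of every compressing disc for $\partial W_L$ in $W_L$ meets a meridian curve of the short string at least twice. The same holds for $W_R.$
\end{lem}

\begin{proof}
Put $k=l_0m_0$ and $v=km_3.$ Eliminating $m_1,m_2$ and $l_0$ reduces \eqref{eq:left} to $k=l_1vl_1v^{-1}.$ So $\pi_1(W_L)$ is free on $l_1$ and $v.$ Its quotient by $m_3=k^{-1}v$ is the trefoil group $\langle l_1,v\mid v^3=(l_1v)^2\rangle,$ which is not of the form $\Z*\Z/n\Z.$ Hence $m_3$ is not conjugate into a proper free factor, and no compressing disc misses the meridian curve. If a disc met the curve once, the frontier of a neighbourhood of their union would be a compressing disc missing it, since $\partial W_L$ has genus two.
\end{proof}

Let $T$ be the boundary torus of $W_L\cup W_R,$ and attach an outer collar $T\times[0,2].$ Let $A_0\subset T$ be the annulus around the short string of the right tangle. Put
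\[
Y=W_R\cup(A_0\times[0,1])\cup(T\times[1,2]),
\]
and let $X$ be the closure of the complement. The surface $F=X\cap Y$ is the four-holed sphere with two annuli attached, and has genus two. A meridional annulus cuts $Y$ into copies of $W_R$ and $T\times I,$ and it surrounds the short string in $W_R.$ Another meridional annulus, lying over the long string of the right tangle, cuts $X$ into a copy of $W_L.$ Its two copies surround the two strings of the left tangle.

\begin{lem}\label{lem:essential}
The surface $F$ is essential, and $\Gamma_X\ne\Gamma.$
\end{lem}

\begin{proof}
Suppose that $F$ has a compressing disc in $X$ or $Y,$ and choose one which meets the annulus on that side minimally. The core of the annulus is non-trivial in $H_1(M),$ so the usual surgeries show that the intersection consists of spanning arcs. If there are any, an outermost one on the disc cuts off a disc in one of the pieces, whose boundary crosses the copies of the annulus exactly once. If there are none, the disc itself lies in a piece, and its boundary is essential in the boundary of the piece because no disc there contains a copy of the annulus. In either case one obtains a compressing disc which exists neither in $T\times I$ nor, by Lemma \ref{lem:discs}, in $W_L$ or $W_R.$

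So $F$ is incompressible, and it is not boundary parallel because it has genus two. Thus $\Gamma=\Gamma_X*_{\Gamma_F}\Gamma_Y.$ As $\Gamma_Y$ contains $\Z^2,$ it is larger than $\Gamma_F,$ and so $\Gamma_X\neq\Gamma.$
\end{proof}

Choose $\Gamma_c$ to contain $m_1.$ Then $\Gamma_Y$ is generated by $\Gamma_c$ and the $m_j$ and $r_j,$ and $\Gamma_X$ contains the $m_j$ and $l_j.$

\subsection{A pinched representation}

Representations which are reducible on a Conway sphere were used by Paoluzzi and Porti \cite{pp} to construct ideal points of character varieties. The representation needed here is reducible on one whole tangle, and is defined on all of $\Gamma.$

\begin{lem}\label{lem:rep}
Let $t\ne0,\pm1.$ Consider representations $\Gamma\to GL_2(\C)$ in which $m_0,m_3,r_0,r_1$ are upper triangular with diagonal $(1,t),$ and $m_1,m_2$ are upper triangular with diagonal $(t,1),$ whilst $l_1$ is not upper triangular. Such a representation exists if and only if $t^2-3t+1=0,$ and it is then unique up to conjugation.
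\end{lem}

\begin{proof}
By \eqref{eq:left}, $g=l_1^{-1}l_0=m_1m_0^{-1}=m_2m_3^{-1}.$ Conjugate by an upper triangular matrix so that $g=\diag(t,t^{-1})$ and the lower left entry of $l_1$ is $1.$ The meridians $l_1$ and $l_0=l_1g$ have trace $1+t$ and determinant $t,$ which determines them. So
\[
l_1=\begin{pmatrix}1&0\\1&t\end{pmatrix},\qquad l_0=\begin{pmatrix}t&0\\t&1\end{pmatrix}.
\]
With $U(x)=\left(\begin{smallmatrix}1&x\\0&t\end{smallmatrix}\right),$ the other generators have the form
\[
m_0=U(x),\quad m_1=gU(x),\quad m_3=U(y),\quad m_2=gU(y),\quad r_0=U(p),\quad r_1=U(p').
\]
The relations \eqref{eq:left} are now equivalent to $tx=1-2t$ and $y=t-1.$ The relations \eqref{eq:right} are equivalent to
\[
p'+ty=p+tx,\qquad tp+t^2x=p'+tx,\qquad p'+ty+t^2p=y+tp'+t^2y.
\]
The first of these gives $p'=p+1-t-t^2,$ and the other two become
\[
(t-1)p=t^2-4t+2,\qquad(t^2-t+1)p=-2(t-1)^2.
\]
They have a common solution, which is then $p=-1,$ exactly when
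\[
0=(t^2-t+1)(t^2-4t+2)+2(t-1)^3=t^2(t^2-3t+1).\qedhere
\]
\end{proof}

Take $t=(3+\sqrt5)/2,$ and divide the image of each meridian by $\sqrt t$ to obtain $\rho_0\colon\Gamma\to\SL.$ Since $\rho_0(m_1)$ is loxodromic, $\rho_0(\Gamma_c)$ fixes both of its fixed points. So $(\rho_0,\infty)$ is framed and pinched. The loxodromic elements $\rho_0(m_0)$ and $\rho_0(l_1)$ have the disjoint fixed point sets $\{\infty,-1\}$ and $\{0,1-t\}.$ Hence $\rho_0(\Gamma_X)$ has no finite orbit.

\subsection{Proof of Theorem \ref{thm:knot}}

Two known results are used.
\begin{enumerate}
\item[(A)] (Thurston; see \cite[Proposition 3.2.1]{cs}.) Suppose that an irreducible representation of a knot group into $\SL$ does not map the peripheral subgroup into $\{\pm I\}.$ Then the characters of any component of the representation variety through it form a set of dimension at least one.
\item[(B)] (\cite[Theorem 1 and Corollary 7]{ckt}.) No closed essential surface in the complement of $10_{152}$ is detected by an ideal point of its $\SL$--character variety. The coordinate ring of this variety is a finitely generated module over $\C[\tr\gamma_0]$ for some peripheral element $\gamma_0.$
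\end{enumerate}
Representations of a knot group into $\PSL$ lift to $\SL,$ so the two character varieties need not be distinguished.

By (A), there are representations $\rho_i\to\rho_0$ which are not conjugate to $\rho_0.$ After small conjugations, $\rho_i(m_1)$ fixes $\infty,$ and hence so does $\rho_i(\Gamma_c).$ Suppose that $(\rho_i,\infty)$ is pinched for infinitely many $i.$ Multiplying the meridians by their eigenvalue near $\sqrt t$ gives representations as in Lemma \ref{lem:rep}, with parameters $t_i\to t.$ For large $i$ the lemma shows that $t_i=t$ and that $\rho_i$ is conjugate to $\rho_0,$ a contradiction. So condition (2) of Theorem \ref{thm:realise} holds.

The proof of that theorem gives $\tri$ and $\xi$ with $S(\xi)=S_K$ isotopic to $F.$ By Lemma \ref{lem:essential}, this surface is essential and $K$ is not porous. The action is non-trivial by Corollary \ref{cor:one cusp}, and by (B) the character variety does not detect $S(\xi).$

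It remains to exclude a sequence $Z_i\to\xi$ with divergent characters. One may assume that it lies in one irreducible component $\D'$ of $\D(\tri),$ on which the character is then non-constant. No $\rho_Z$ is abelian, since its image would be generated by a meridian and $D_Z$ would be constant. Non-abelian reducible representations of a knot group have only finitely many characters, given by roots of the Alexander polynomial \cite[\S6]{ccgls}. An irreducible character has at most two preimages in $\D(\tri),$ because $D_Z(c)$ is fixed by the non-trivial image of a meridian. Since the character variety has dimension one by (B), $\D'$ is a curve.

Pass to a subsequence converging to a point of the smooth projective model of $\D'.$ The orders of the shape parameters at this point form a multiple of $\xi.$ The square of an eigenvalue of $\rho_Z(\gamma_0)$ is, up to sign, a monomial in the shape parameters, and its order is a multiple of $\nu_{N(\xi)}(\gamma_0)$ by \cite[\S4]{defo}. This is zero as $S(\xi)$ is closed. So $\tr\rho_{Z_i}(\gamma_0)$ is bounded, and by (B) all traces are bounded. This is the required contradiction. \qed

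\subsection{Porosity as a generation problem}

\begin{pro}\label{pro:generation}
Let $M=X\cup_FY$ be the above splitting of the complement of $10_{152},$ and let $\Omega\subset\Gamma_Y$ be any finite set. There are a triangulation and a rational ideal point $\xi,$ approached with characters converging to that of $\rho_0,$ such that $S(\xi)$ is connected and horo-normal, and the action on $\tree_{N(\xi)}$ is trivial if and only if $\Gamma_X\cup\Omega$ generates $\Gamma.$ The surface $S(\xi)$ is obtained from $F$ by adding one tube for each element of $\Omega.$
\end{pro}

\begin{proof}
Represent the elements of $\Omega$ by disjoint properly embedded arcs in $Y$ with endpoints near the base point, and add their regular neighbourhoods to $X.$ This replaces $\Gamma_X$ by $\langle\Gamma_X,\Omega\rangle,$ and by general position it does not change $\Gamma_Y.$ The hypotheses and condition (2) of Theorem \ref{thm:realise} therefore still hold for $\rho_0,$ and the new splitting surface is realised as $S(\xi)=S_K.$ By Corollary \ref{cor:one cusp}, the action is trivial if and only if $K$ is porous, that is, if and only if $\langle\Gamma_X,\Omega\rangle=\Gamma.$
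\end{proof}


\begin{thebibliography}{99}

\bibitem{bo} J. Bochi, \emph{Inequalities for numerical invariants of sets of matrices}, Linear Algebra Appl. 368 (2003), 71--81.

\bibitem{ckt} A. Casella, C. Katerba and S. Tillmann, \emph{Ideal points of character varieties, algebraic non-integral representations, and undetected closed essential surfaces in 3--manifolds}, Proc. Amer. Math. Soc. 148 (2020); arXiv:1808.02535.

\bibitem{ccgls} D. Cooper, M. Culler, H. Gillet, D. D. Long and P. B. Shalen, \emph{Plane curves associated to character varieties of 3--manifolds}, Invent. Math. 118 (1994), 47--84.

\bibitem{cs} M. Culler and P. B. Shalen, \emph{Varieties of group representations and splittings of 3--manifolds}, Ann. of Math. 117 (1983), 109--146.

\bibitem{dg} N. M. Dunfield and S. Garoufalidis, \emph{Incompressibility criteria for spun-normal surfaces}, Trans. Amer. Math. Soc. 364 (2012), 6109--6137.

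\bibitem{fw} S. Friedl and H. Wilton, \emph{The membership problem for 3--manifold groups is solvable}, Algebr. Geom. Topol. 16 (2016), 1827--1850.

\bibitem{ka} Y. Kabaya, \emph{A method to find ideal points from ideal triangulations}, J. Knot Theory Ramifications 19 (2010); arXiv:0706.0971.

\bibitem{kss} T. Kalelkar, S. Schleimer and H. Segerman, \emph{Connecting essential triangulations I: via 2-3 and 0-2 moves}, arXiv:2405.03539.

\bibitem{ma} S. Matveev, \emph{Algorithmic topology and classification of 3--manifolds}, second edition, Springer, 2007.

\bibitem{pp} L. Paoluzzi and J. Porti, \emph{Conway spheres as ideal points of the character variety}, Math. Ann. 354 (2012), 707--726.

\bibitem{se} H. Segerman, \emph{A generalisation of the deformation variety}, Algebr. Geom. Topol. 12 (2012), 2179--2244.

\bibitem{part1} S. Tillmann, \emph{Normal surfaces in topologically finite 3--manifolds}, Enseign. Math. 54 (2008), 329--380.

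\bibitem{defo} S. Tillmann, \emph{Degenerations of ideal hyperbolic triangulations}, Math. Z. 272 (2012), 793--823; arXiv:math/0508295.

\bibitem{whl} S. Tillmann, \emph{Tropical varieties associated to ideal triangulations: The Whitehead link complement}, arXiv:1911.04619.

\bibitem{y} T. Yoshida, \emph{On ideal points of deformation curves of hyperbolic 3--manifolds with one cusp}, Topology 30 (1991), 155--170.

\end{thebibliography}

\end{document}
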